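\documentclass[a4paper,10pt]{article}

\usepackage{mathrsfs}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[a4paper,width=160mm,top=30mm,bottom=30mm]{geometry}

\title{A short proof of convergence for the effective modulus of randomly perturbed elastic rods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\step}[2]{\par\smallskip\noindent\textbf{Step~#1: #2}\par\nopagebreak}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
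\newcommand{\vare}{\varepsilon}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\aff}{{\rm aff}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\ro}{\mathbf{r}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\tb}{\mathbf{t}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\xxi}{\boldsymbol{\xi}}
\newcommand{\eeta}{\boldsymbol{\eta}}
\newcommand{\ld}{\boldsymbol{\lambda}}
\newcommand{\Ethree}{E_{\rm 3D}}
\newcommand{\Eone}{E_{\rm 1D}}

\begin{document}
\maketitle

\begin{abstract}
Dondl, Luo, Neukamm and Wolff-Vorbeck studied linearly elastic rods whose layers are shifted at random. They identified the limits of the effective modulus when the thickness and the correlation length tend to zero one after the other. We give a short proof of their theorem that needs neither $\Gamma$-convergence, nor Griso's decomposition, nor stochastic two-scale convergence. Apart from basic facts on Sobolev spaces, it uses only Korn's inequality on fixed domains and Birkhoff's theorem for four random variables. It also removes their smallness assumption on the perturbation. One ingredient is a formula for the one-dimensional surrogate modulus in terms of a $6\times6$ matrix, from which we recover their convergence rates as well.\\

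\textbf{Keywords:} Elastic rods, dimension reduction, stochastic homogenization, flexibility matrix.
\vspace{1mm}

\textbf{MSC2020:} 74K10, 74Q05, 74B05, 35B27
\end{abstract}

\tableofcontents

\section{Introduction}
A rod that is printed layer by layer never quite agrees with its design. The layers are slightly misaligned, and the material varies from one layer to the next. With polymer scaffolds for bone regeneration in mind, Dondl, Luo, Neukamm and Wolff-Vorbeck \cite{DLNW} describe both effects by stationary and ergodic random fields with correlation length $\vare$. In their model the layer at height $x_1\in(0,L)$ is the set
\[
 h\big(S+g_\vare(x_1)\big),\qquad g_\vare(x_1)=\frac1L\int_0^{x_1}\Phi_\vare(s)\,ds,
\]
where $h$ is the thickness, $S\subset\R^2$ is the cross-section and $\Phi_\vare$ is a bounded random field. The effective modulus $E^{\vare,h}$ is the least elastic energy compatible with prescribed displacements of the two end faces. Their main theorem \cite[Theorem~3.2]{DLNW} identifies, almost surely and for small $\Phi_\vare$, the inner and outer limits in
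\[
 \lim_{\vare\to0}\lim_{h\to0}E^{\vare,h}\qquad\text{and}\qquad\lim_{h\to0}\lim_{\vare\to0}E^{\vare,h}.
\]
This justifies replacing three-dimensional simulations by a one-dimensional surrogate model.

The proof in \cite{DLNW}, which is the only one we know of, starts by mapping the rod onto a straight cylinder. This moves the perturbation into the differential operator, where it is absorbed by means of Griso's decomposition \cite{Griso} and the smallness assumption. Three $\Gamma$-convergence results follow, each with a compactness statement, a lower bound, a recovery sequence and a correction of boundary values. Two of them rest on quenched stochastic two-scale convergence \cite{ZP}, which is developed in an appendix.

In the present paper we replace this machinery by three observations.
\begin{itemize}
\item \emph{The rod need not be straightened.} In Cartesian coordinates the perturbation affects only the domain. For $h\to0$ the rescaled domain is fixed, and for $\vare\to0$ the domains converge to an oblique cylinder. The ordinary Korn inequality suffices in both cases, whatever the size of $\Phi_\vare$.
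\item \emph{The surrogate problem is a linear system of six equations.} Its matrix is an integral of the inverse stiffness against weights that converge uniformly. Homogenization of the surrogate model is therefore immediate from the ergodic theorem.
\item \emph{Only one linear functional of the minimizer matters.} The minimal energy equals the work that the stress of any admissible displacement does on the strain of the minimizer. For $h\to0$ this reduces the problem to two integrals, and the limit of the full strain never has to be identified.
\end{itemize}

The individual devices are classical. The rescaling that leads to Bernoulli--Navier displacements goes back to \cite{CD} for plates. Together with the extraction of the twist section by section, it is standard in the theory of straight rods \cite{ABP,LeDret,MS,FMP}. Closest to our geometry is the work of Nazarov and Slutskij \cite{NS}, who justify asymptotic expansions for slightly curved anisotropic rods with smoothly varying cross-section. Here the centerline is only Lipschitz and the coefficients are only measurable. The linear system is the force method of structural mechanics, associated with Maxwell, Mohr and Castigliano. For the limit $\vare\to0$ in three dimensions we use Tartar's oscillating test functions \cite{MT} with the explicit correctors of layered media, cf.~\cite{Backus,GM}. Our contribution is to combine these devices into a short argument that covers rough perturbations of any size. The model and the limits are those of \cite{DLNW}. We bypass the $\Gamma$-convergence statements of that paper and do not reprove them.

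\subsubsection*{Outline of the paper}
Section~\ref{S:model} describes the models. In Section~\ref{S:results} we state the convergence theorem and its quantitative companion \cite[Theorem~3.9]{DLNW}, and we reduce the former to three propositions. Section~\ref{S:proofs} contains the remaining proofs. The two classical theorems on which we rely are stated in Appendix~\ref{S:app}.

\section{Modelling of perturbed rods}\label{S:model}
We fix $L>0$ and a bounded Lipschitz domain $S\subset\R^2$, and we put $O:=(0,L)\times S$. Points are written as $x=(x_1,\bar x)$, subvectors as $\xxi_{34}=(\xxi_3,\xxi_4)$, and $(a,b)^\perp:=(-b,a)$.

\subsection{The three-dimensional model}
Given $0<\alpha_1\le\alpha_2$, let $\mathcal Q$ be the class of quadratic forms $Q$ on $\R^{3\times3}$ with
\[
 \alpha_1|\sym\F|^2\le Q(\F)\le\alpha_2|\sym\F|^2\qquad\text{for all }\F\in\R^{3\times3}.
\]
We write $Q(\F)=\LL\F:\F$ with a self-adjoint tensor $\LL$. It vanishes on skew matrices, and hence its values are symmetric matrices.

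The boundary data consist of $\tb\in\R^3$, dilations $\A_0,\A_L\in\R^{2\times2}$ and twists $k_0,k_L\in\R$. Let $\A(\cdot)$ and $k(\cdot)$ be the affine functions on $[0,L]$ with these end values, and set
\[
 \bb^h(x):=\tfrac{x_1}{L}\tb+\big(0,\;\A(x_1)\bar x+\tfrac1hk(x_1)\bar x^\perp\big).
\]

\begin{definition}[Effective modulus]\label{D:3D}
Let $\widehat Q:(0,L)\to\mathcal Q$ be measurable, let $g:[0,L]\to\R^2$ be Lipschitz, and let $h>0$. Put
\[
 O^h_g:=\big\{\big(x_1,h(\bar x+g(x_1))\big):x\in O\big\}.
\]
We call $\vv\in H^1(O^h_g;\R^3)$ admissible if $\vv=\bb^h$ on the end faces $x_1\in\{0,L\}$, and we define
\[
 \Ethree^h(\widehat Q,g):=\inf\Big\{\frac1{h^2L}\int_{O^h_g}\widehat Q(x_1,\nabla\vv)\,dx:\ \vv\text{ admissible}\Big\}.
\]
\end{definition}

The set $O_g^h$ is a Lipschitz domain (Remark~\ref{R:lip}). By Korn's inequality there is a unique minimizer $\vv$. Testing its Euler--Lagrange equation with $\phi-\vv$ gives the \emph{work identity}
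\begin{equation}\label{work}
 \Ethree^h(\widehat Q,g)=\frac1{h^2L}\int_{O^h_g}\widehat\LL\nabla\phi:\sym\nabla\vv\,dx\qquad\text{for every admissible }\phi.
\end{equation}

\begin{assumption}[Random material and geometry]\label{A:model}
The probability space $(\Omega,\mathcal F,\mathbb P)$ carries a jointly measurable, measure preserving and ergodic group $(\tau_s)_{s\in\R}$. The maps $Q:\Omega\to\mathcal Q$ and $\Phi:\Omega\to\R^2$ are measurable, and $\Phi$ is bounded.
\end{assumption}

It would be equivalent to impose the bounds only almost surely. Indeed, by Fubini's theorem almost every orbit of $\tau$ spends zero time in a given null set. We denote expectation by $\la\cdot\ra$ and abbreviate
\[
 f_\vare(s):=f(\tau_{s/\vare}\omega)\ \text{ for a random variable }f,\qquad
 g_\vare(s):=\frac1L\int_0^s\Phi_\vare,\qquad g_0(s):=\frac sL\la\Phi\ra.
\]
The effective modulus of the random rod is $E^{\vare,h}(\omega):=\Ethree^h(Q_\vare,g_\vare)$.

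\subsection{The one-dimensional surrogate model}
A vector $\xxi\in\R^4$ of extension, twist and two curvatures produces on $S$ the strain
\[
 \iota(\xxi):=\sym\Big(\big(\xxi_1\e_1+\xxi_{234}\wedge(0,\bar x)\big)\otimes\e_1\Big)
 =\sym\Big(\big(\xxi_1+\xxi_{34}^\perp\cdot\bar x,\ \xxi_2\bar x^\perp\big)\otimes\e_1\Big).
\]
The rod stiffness of a material $Q\in\mathcal Q$ is the matrix $\CC[Q]\in\R^{4\times4}_{\rm sym}$ given by
\begin{equation}\label{cell rod}
 \CC[Q]\xxi\cdot\xxi:=\inf_{\varphi\in H^1(S;\R^3)}\int_SQ\big(\iota(\xxi)+(0,\nabla_{\bar x}\varphi)\big)\,d\bar x,
\end{equation}
see Lemma~\ref{L:cell}. A rod configuration is a pair $(\bar u,\ro)\in H^1(0,L;\R\times\R^3)$. The affine configuration is $(\bar u_\aff,\ro_\aff)(s):=(\frac sL\tb_1,\,k(s)\e_1)$. We let $\mathcal A$ be the set of configurations that agree with it at $s\in\{0,L\}$ and satisfy $\int_0^L\ro_{23}=0$. For a stiffness $\widehat\CC:(0,L)\to\R^{4\times4}_{\rm sym}$ and a Lipschitz curve $g$ we set
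\begin{equation}\label{1D}
 \Eone(\widehat\CC,g):=\inf_{(\bar u,\ro)\in\mathcal A}\fint_0^L\widehat\CC\xxi\cdot\xxi\,ds,\qquad
 \text{where}\quad\xxi:=\big(\bar u'-\ro_{23}^\perp\cdot g',\ \ro'\big).
\end{equation}
We call $\xxi$ the strain of $(\bar u,\ro)$. For $g=g_\vare$ its first entry is $\bar u'+\frac1L(\ro_3\Phi_{\vare,1}-\ro_2\Phi_{\vare,2})$, as in \cite{DLNW}. With $\CC(\omega):=\CC[Q(\omega)]$, the surrogate modulus is $E^{{\rm rod},\vare}(\omega):=\Eone(\CC_\vare,g_\vare)$.

\section{Analytical results}\label{S:results}
Let $L^2_0(\Omega)$ be the space of square integrable random variables with mean zero. The homogenized material and the two limiting rod stiffnesses are defined by
\begin{gather*}
 Q^{\hom}(\F):=\inf_{\chi\in L^2_0(\Omega;\R^3)}\big\la Q(\F+\chi\otimes\e_1)\big\ra,\\
 \CC^0\xxi\cdot\xxi:=\inf_{\chi\in L^2_0(\Omega;\R^4)}\big\la\CC(\xxi+\chi)\cdot(\xxi+\chi)\big\ra,\qquad
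 \CC^\infty:=\CC[Q^{\hom}].
\end{gather*}
Thus $\CC$, $\CC^0$, $\CC^\infty$ are the symmetric matrices of the forms called $Q^{\rm rod}$, $Q^0$, $Q^\infty$ in \cite{DLNW}. The limiting moduli are
\[
 E^{{\hom},h}:=\Ethree^h(Q^{\hom},g_0),\qquad E^\gamma:=\Eone(\CC^\gamma,g_0)\quad\text{for }\gamma\in\{0,\infty\}.
\]

The next lemma records the Euler--Lagrange equations of the three cell problems. We write $\mathcal W$ for the closure of $\{\sym(0,\nabla_{\bar x}\varphi):\varphi\in H^1(S;\R^3)\}$ in $L^2(S;\R^{3\times3}_{\rm sym})$.

\begin{lemma}[Cell problems]\label{L:cell}\mbox{}
\begin{enumerate}[label=(\alph*)]
\item For $Q\in\mathcal Q$ and $\xxi\in\R^4$ there is $\GG[Q,\xxi]\in\iota(\xxi)+\mathcal W$, linear in $\xxi$ and continuous in $Q$, such that
\begin{equation}\label{EL rod}
 \int_S\LL\GG[Q,\xxi]:\big(\iota(\eeta)+\W\big)\,d\bar x=\CC[Q]\xxi\cdot\eeta\qquad\text{for all }\eeta\in\R^4,\ \W\in\mathcal W.
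\end{equation}
Moreover $\beta_1\le\CC[Q]\le\beta_2$, with constants $\beta_1,\beta_2>0$ depending only on $\alpha_1,\alpha_2,S$.
\item We have $\CC^0=\la\CC^{-1}\ra^{-1}$.
\item We have $Q^{\hom}\in\mathcal Q$. There are bounded random linear maps $\chi:\R^{3\times3}\to\R^3$ and $\Sb:\R^{3\times3}\to\R^{3\times3}_{\rm sym}$, both of mean zero, such that
\begin{equation}\label{EL hom}
 \LL\big(\F+(\chi\F)\otimes\e_1\big)=\LL^{\hom}\F+\Sb\F\quad\text{and}\quad(\Sb\F)\e_1=0\qquad\text{for all }\F\in\R^{3\times3}.
\end{equation}
\end{enumerate}
\end{lemma}
The proof is given in Section~\ref{S:explicit}.

\subsection{Qualitative convergence of \texorpdfstring{$E^{\vare,h}$}{the effective modulus}}

\begin{theorem}[Convergence of the effective modulus]\label{T:main}
Let Assumption~\ref{A:model} hold.
\begin{enumerate}[label=(\alph*)]
\item For $\mathbb P$-a.a.\ $\omega\in\Omega$ we have
\begin{alignat}{2}
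 E^{\vare,h}(\omega)&\xrightarrow{h\to0}E^{{\rm rod},\vare}(\omega)&&\xrightarrow{\vare\to0}E^0,\label{chain1}\\
 E^{\vare,h}(\omega)&\xrightarrow{\vare\to0}E^{{\hom},h}&&\xrightarrow{h\to0}E^\infty.\label{chain2}
\end{alignat}
The first limits hold for every fixed $\vare>0$ and every fixed $h>0$, respectively.
\item For $\gamma\in\{0,\infty\}$ the infimum defining $E^\gamma$ is attained at $(\bar u_\aff,\ro_\aff)$ and nowhere else, and
\[
 E^\gamma=\CC^\gamma\xxi_\aff\cdot\xxi_\aff,\qquad\xxi_\aff:=\tfrac1L(\tb_1,\,k_L-k_0,\,0,\,0).
\]
If $Q$ does not depend on $\omega$, then $\CC^0=\CC^\infty$ and hence $E^0=E^\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with the original statement]\normalfont
This is \cite[Theorem~3.2]{DLNW} without the hypothesis $\|\Phi\|_{L^\infty}\le c_S$. In that paper $E^{{\hom},h}$ is written on $O$, in terms of $\uu(x)=\vv(x_1,h(\bar x+g_0(x_1)))$. The proof there is carried out for $L=1$, and the printed statement contains two stray factors $L$, which we have removed. One multiplies the value of $E^\gamma$ in (b), although the rod energy is an average. The other multiplies $\la\Phi\ra$ in the boundary datum of $E^{{\hom},h}$, although $g_\vare(L)\to\la\Phi\ra$.
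\end{remark}

\subsection{Quantitative convergence of \texorpdfstring{$E^{{\rm rod},\vare}$}{the surrogate modulus}}
This subsection is not needed for Theorem~\ref{T:main}. As in \cite{DLNW}, we now take $\Omega$ to be a space of locally integrable fields $\omega:\R\to\R^N$, with $\tau_s\omega=\omega(\cdot+s)$. For a random variable $X$ and $a\in\R$ put
\[
 |\partial_aX|(\omega):=\sup_{\tilde\omega}\,\limsup_{t\to0}\frac{X(\omega+t\tilde\omega)-X(\omega)}{t},
\]
where $\tilde\omega$ ranges over the measurable fields with $|\tilde\omega|\le1$ and support in $[a-1,a+1]$.

\begin{assumption}[Spectral gap and locality]\label{A:sg}
There are $\rho,\Lambda>0$ such that every random variable $X$ satisfies
\begin{equation}\label{SG}
 \operatorname{Var}X\le\frac1{\rho^2}\Big\la\int_\R|\partial_aX|^2\,da\Big\ra,
\end{equation}
and such that $|f(\omega)-f(\omega')|\le\Lambda\|\omega-\omega'\|_{L^\infty(-1,1)}$ for $f\in\{\CC,\Phi\}$ and $\omega,\omega'\in\Omega$.
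\end{assumption}

\begin{theorem}[Convergence rates, cf.~{\cite[Theorem~3.9]{DLNW}}]\label{T:rate}
Let Assumptions~\ref{A:model} and~\ref{A:sg} hold and let $0<\vare\le L$. Let $(\bar u^\vare,\ro^\vare)$ be the minimizer for $E^{{\rm rod},\vare}$, and put $m^2:=\tb_1^2+(k_L-k_0)^2$. Then
\[
 \fint_0^L|(\bar u^\vare,\ro^\vare)-(\bar u_\aff,\ro_\aff)|^2\le m^2\mathscr C^2\Lambda^2\frac\vare L,\qquad
 |E^{{\rm rod},\vare}-E^0|\le\frac{m^2}{L^2}\,\mathscr C\Lambda\Big(\frac\vare L\Big)^{1/2}.
\]
If $\CC$ does not depend on $\omega$, then
\[
 0\le E^0-E^{{\rm rod},\vare}\le\frac{m^2}{L^2}\,\mathscr C^2\Lambda^2\frac\vare L.
\]
The random variable $\mathscr C$ satisfies $\la\exp(\mathscr C/C)\ra\le2$, where $C$ depends only on $\rho,\beta_1,\beta_2$ and an upper bound for $|\Phi|$.
\end{theorem}

\subsection{Three propositions and Proof of Theorem~\ref{T:main}}
The first two propositions are deterministic. Given a Lipschitz curve $g$, we define $\T(s)\in\R^{6\times4}$ and $\dd\in\R^6$ by
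\[
 \T(s)\xxi:=\big(\xxi_1+g(s)^\perp\cdot\xxi_{34},\ \ \xxi_2,\ \ \xxi_{34},\ \ \tfrac sL\xxi_{34}\big),\qquad
 \dd:=\tfrac1L(\tb_1,\,k_L-k_0,\,0,0,0,0).
\]

\begin{proposition}[Solution of the rod problem]\label{P:rod}
Let $\widehat\CC$ be measurable with $\beta_1\le\widehat\CC\le\beta_2$. Then the flexibility matrix
\[
 \M:=\fint_0^L\T\widehat\CC^{-1}\T^\top ds
\]
is invertible, and $|\M^{-1}|$ is bounded in terms of $\beta_2$ and $\|g\|_{L^\infty}$. Problem \eqref{1D} has a unique minimizer. With $\ld:=\M^{-1}\dd$, its strain and its energy are
\[
 \xxi^*=\widehat\CC^{-1}\T^\top\ld\qquad\text{and}\qquad\Eone(\widehat\CC,g)=\ld\cdot\dd.
\]
\end{proposition}

\begin{proposition}[Dimension reduction]\label{P:dim}
For all $\widehat Q$ and $g$ as in Definition~\ref{D:3D},
\[
 \lim_{h\to0}\Ethree^h(\widehat Q,g)=\Eone(\CC[\widehat Q],g).
\]
\end{proposition}

Probability enters the proof of Theorem~\ref{T:main} only through the following consequence of Birkhoff's theorem. For $\mathbb P$-a.a.\ $\omega$, as $\vare\to0$,
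\begin{equation}\label{birk}
 f_\vare\overset{*}{\rightharpoonup}\la f\ra\quad\text{in }L^\infty(0,L)\qquad\text{for each }f\in\{\Phi,\CC^{-1},\chi,\Sb\}.
\end{equation}
The primitives of $f_\vare$ then converge uniformly, because they are equi-Lipschitz. In particular $g_\vare\to g_0$ uniformly.

\begin{proposition}[Homogenization in three dimensions]\label{P:hom}
If $\omega$ satisfies \eqref{birk}, then $\lim_{\vare\to0}E^{\vare,h}(\omega)=E^{{\hom},h}$ for every $h>0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T:main}]
(a) Fix $\omega$ with \eqref{birk}. The two limits $h\to0$ are Proposition~\ref{P:dim} for $(Q_\vare,g_\vare)$ and for $(Q^{\hom},g_0)$. The first limit in \eqref{chain2} is Proposition~\ref{P:hom}. For the second limit in \eqref{chain1}, let $\T_\vare,\M_\vare$ belong to $(\CC_\vare,g_\vare)$ and let $\T_0,\M_0$ belong to $(\CC^0,g_0)$. Since $\T_\vare\to\T_0$ uniformly, \eqref{birk} and Lemma~\ref{L:cell}(b) give
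\[
 \M_\vare=\fint_0^L\T_\vare\CC_\vare^{-1}\T_\vare^\top\,ds\ \longrightarrow\ \fint_0^L\T_0\la\CC^{-1}\ra\T_0^\top\,ds=\M_0.
\]
Hence $E^{{\rm rod},\vare}=\M_\vare^{-1}\dd\cdot\dd\to\M_0^{-1}\dd\cdot\dd=E^0$.

(b) Since $g_0'$ is constant and $\int_0^L\ro_{23}=0$, the strain $\xxi$ of any $(\bar u,\ro)\in\mathcal A$ has average $\xxi_\aff$. Therefore
\[
 \fint_0^L\CC^\gamma\xxi\cdot\xxi=\CC^\gamma\xxi_\aff\cdot\xxi_\aff+\fint_0^L\CC^\gamma(\xxi-\xxi_\aff)\cdot(\xxi-\xxi_\aff).
\]
The last term is non-negative and vanishes exactly for the affine configuration. If $Q$ is deterministic, then $Q^{\hom}=Q$ by Jensen's inequality, so $\CC^\infty=\CC=\CC^0$.
\end{proof}

\section{Proofs of the analytical results}\label{S:proofs}

\subsection{Explicit solutions: Proofs of Lemma~\ref{L:cell} and Proposition~\ref{P:rod}}\label{S:explicit}

\begin{proof}[Proof of Lemma~\ref{L:cell}]
(a) Let $\GG[Q,\xxi]$ minimize $\int_SQ$ on $\iota(\xxi)+\mathcal W$. By the Lax--Milgram lemma it exists, is linear in $\xxi$ and continuous in $Q$, and $\LL\GG[Q,\xxi]$ is orthogonal to $\mathcal W$. The left-hand side of \eqref{EL rod} thus equals $\int_S\LL\GG[Q,\xxi]:\GG[Q,\eeta]$, which is the symmetric bilinear form associated with \eqref{cell rod}.

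The value \eqref{cell rod} lies between $\alpha_1$ and $\alpha_2$ times $\operatorname{dist}^2(\iota(\xxi),\mathcal W)$. So it remains to show that $\iota(\xxi)\in\mathcal W$ forces $\xxi=0$. Every $\W\in\mathcal W$ satisfies $\W_{11}=0$ and $\partial_2\W_{31}-\partial_3\W_{21}=0$ in the sense of distributions. For $\W=\iota(\xxi)$ these conditions read $\xxi_1+\xxi_{34}^\perp\cdot\bar x\equiv0$ and $\xxi_2=0$.

(b) The random vector $\chi=\CC^{-1}\la\CC^{-1}\ra^{-1}\xxi-\xxi$ has mean zero, and $\CC(\xxi+\chi)=\la\CC^{-1}\ra^{-1}\xxi$ is deterministic, that is, orthogonal to $L_0^2$. Hence $\chi$ is the minimizer, and its energy is $\la\CC^{-1}\ra^{-1}\xxi\cdot\xxi$.

(c) Since $Q(a\otimes\e_1)\ge\frac{\alpha_1}2|a|^2$, the infimum defining $Q^{\hom}(\F)$ is attained at a unique $\chi\F\in L^2_0(\Omega;\R^3)$, which is linear in $\F$. Put $\Sigma\F:=\LL(\F+(\chi\F)\otimes\e_1)$. The Euler--Lagrange equation says that $(\Sigma\F)\e_1$ is deterministic. As $a\mapsto(\LL(a\otimes\e_1))\e_1$ is uniformly positive definite, it follows that $\chi$ is bounded. It also follows that
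\[
 \la\Sigma\F\ra:\F'=\big\la\LL(\F+(\chi\F)\otimes\e_1):(\F'+(\chi\F')\otimes\e_1)\big\ra\qquad\text{for all }\F,\F'.
\]
Thus $Q^{\hom}$ is a quadratic form with tensor $\LL^{\hom}=\la\Sigma\ra$, and $\Sb:=\Sigma-\la\Sigma\ra$ satisfies \eqref{EL hom}. Jensen's inequality and the competitor $\chi=0$ show that $Q^{\hom}\in\mathcal Q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:rod}]
For $\mu\in\R^6$ we have $\T^\top\mu=(\mu_1,\ \mu_2,\ \mu_1g^\perp+\mu_{34}+\frac sL\mu_{56})$. The mean square of this function controls $\mu_1$ and $\mu_2$, and then also $\mu_{34}$ and $\mu_{56}$. So $\M\mu\cdot\mu\ge\beta_2^{-1}\fint_0^L|\T^\top\mu|^2\ge c|\mu|^2$, with $c>0$ depending only on $\beta_2$ and $\|g\|_{L^\infty}$.

Every $\xxi\in L^2(0,L;\R^4)$ is the strain of exactly one configuration with $(\bar u,\ro)(0)=(0,k_0\e_1)$. Since $\xxi_1+g^\perp\cdot\xxi_{34}=(\bar u+g^\perp\cdot\ro_{23})'$, this configuration satisfies
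\[
 \int_0^L\T\xxi\,ds=\Big((\bar u+g^\perp\cdot\ro_{23})(L),\ \ \ro_1(L)-k_0,\ \ \ro_{23}(L),\ \ \ro_{23}(L)-\fint_0^L\ro_{23}\Big).
\]
It therefore belongs to $\mathcal A$ if and only if $\fint_0^L\T\xxi=\dd$. The field $\xxi^*$ meets this constraint, because $\M\ld=\dd$. For every $\xxi$ that meets it we have $\fint_0^L\widehat\CC\xxi^*\cdot\xxi=\ld\cdot\dd$, and hence
\begin{equation}\label{pyth}
 \fint_0^L\widehat\CC\xxi\cdot\xxi=\ld\cdot\dd+\fint_0^L\widehat\CC(\xxi-\xxi^*)\cdot(\xxi-\xxi^*).
\end{equation}
This proves the claim.
\end{proof}

\subsection{Dimension reduction: Proof of Proposition~\ref{P:dim}}

\begin{proof}[Proof of Proposition~\ref{P:dim}]
We work on the fixed Lipschitz domain $D:=O^1_g$. Its points are denoted by $(s,y)$, and $\bar x$ stands for $y-g(s)\in S$. The map $(s,y)\mapsto(s,\bar x)$ from $D$ to $O$ is bi-Lipschitz and preserves volume. In terms of $\uu(s,y):=\vv(s,hy)$ and $\nabla_h:=(\partial_s,\frac1h\nabla_y)$, the energy is $\frac1L\int_D\widehat Q(s,\nabla_h\uu)$, and the boundary condition reads
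\begin{equation}\label{bc}
 \uu=\tfrac sL\tb+\big(0,\ h\A(s)y+k(s)y^\perp\big)\qquad\text{for }s\in\{0,L\}.
\end{equation}
Take $\ld$, $\xxi^*$ and the minimizer $(\bar u,\ro)$ from Proposition~\ref{P:rod} with $\widehat\CC=\CC[\widehat Q]$. The strain and the stress predicted by rod theory are the $L^2(D)$-fields
\[
 \GG^*(s,y):=\GG[\widehat Q(s),\xxi^*(s)](\bar x),\qquad\sigma:=\widehat\LL\GG^*.
\]
Put $\pp:=(\sigma_{21},\sigma_{31})$. By \eqref{EL rod}, for a.e.\ $s$ we have $\int\sigma:(\iota(\eeta)+\W)\,dy=\ld\cdot\T(s)\eeta$ for all $\eeta\in\R^4$ and $\W\in\mathcal W$, the integral being over the section $S+g(s)$. In components, this gives
\begin{gather}
 \int\sigma:(0,\nabla_y\varphi)\,dy=0\qquad\text{for all }\varphi\in H^1(S+g(s);\R^3),\label{equil}\\
 \int\sigma_{11}\,dy=\ld_1,\qquad\int\sigma_{11}\,y\,dy=\big(\ld_{34}+\tfrac sL\ld_{56}\big)^\perp,\qquad\int\pp\cdot\bar x^\perp\,dy=\ld_2.\label{moments}
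\end{gather}

\step1{An admissible displacement with strain close to $\GG^*$}
For $\varphi\in C_c^\infty(0,L;H^1(S;\R^3))$ consider
\[
 \phi^h(s,y):=\begin{pmatrix}\bar u+\ro_{23}^\perp\cdot\bar x\\[2pt]
 \ro_1y^\perp-\frac1h\int_0^s\ro_{23}^\perp+\frac sL\tb_{23}+h\A(s)y\end{pmatrix}+h\varphi(s,\bar x).
\]
It satisfies \eqref{bc} because $(\bar u,\ro)\in\mathcal A$. The terms of order $1/h$ in $\nabla_h\phi^h$ form a skew matrix, and we find
\[
 \sym\nabla_h\phi^h\to\iota(\xxi^*)+\sym\big(0,\nabla_{\bar x}(\varphi_0+\varphi)\big)\quad\text{in }L^2(D),\qquad
 \varphi_0:=\big((\xxi_2^*g^\perp+\tfrac1L\tb_{23})\cdot\bar x,\ \A(s)\bar x\big).
\]
The fields $\sym(0,\nabla_{\bar x}\varphi)$ are dense in $L^2(0,L;\mathcal W)$, and this space contains $\GG^*-\iota(\xxi^*)-\sym(0,\nabla_{\bar x}\varphi_0)$. By a diagonal choice of $\varphi$ we obtain fields $\phi^h$ with \eqref{bc} and $\sym\nabla_h\phi^h\to\GG^*$ in $L^2(D)$.

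\step2{Reduction to two integrals}
Let $\uu^h$ be the minimizer and $\GG^h:=\sym\nabla_h\uu^h$. Comparison with $\phi^h$ shows that $\GG^h$ is bounded in $L^2(D)$. By the work identity \eqref{work} and Step~1,
\[
 L\,\Ethree^h(\widehat Q,g)=\int_D\sigma:\GG^h+o(1)=\int_D\sigma_{11}\,\partial_s\uu_1^h+\int_D\pp\cdot\partial_s\uu^h_{23}+o(1).
\]
In the second equality, \eqref{equil} with $\varphi=\uu^h(s,\cdot)$ removes all terms that carry the factor $1/h$. We show that the two remaining integrals tend to $\ld_1\tb_1$ and $\ld_2(k_L-k_0)$. The sum of these numbers is $L\,\ld\cdot\dd$, so the claim then follows from Proposition~\ref{P:rod}.

\step3{Extension and bending}
Put $\ww^h:=(\uu_1^h,h\uu^h_{23})$. The entries of $\sym\nabla\ww^h$ are $\GG^h_{11}$, $h\GG^h_{1i}$ and $h^2\GG^h_{ij}$ with $i,j\in\{2,3\}$. On the end faces $\ww^h$ agrees with a quadratic polynomial that tends to $\frac sL\tb_1\e_1$. By Korn's inequality on $D$, the fields $\ww^h$ are bounded in $H^1(D)$. Let $\ww$ be any weak limit point. Then $\ww=\frac sL\tb_1\e_1$ on the end faces, and all entries of $e:=\sym\nabla\ww$ except $e_{11}$ vanish. The identity
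\begin{equation}\label{second}
 \partial_j\partial_l\ww_i=\partial_je_{il}+\partial_le_{ij}-\partial_ie_{jl}
\end{equation}
shows that $\partial_j\partial_l\ww_i=0$ whenever at most one of the three indices equals $1$. Since $S$ and $D$ are connected,
\[
 \ww=\big(\zeta(s)+q(s)\cdot y,\ z(s)+Ny\big)\qquad\text{with a constant matrix }N.
\]
The functions $\zeta,q,z$ belong to $H^1(0,L)$, because $s\mapsto\ww(s,\cdot+g(s))$ belongs to $H^1(0,L;L^2(S))$. From $e_{12}=e_{13}=0$ we get $q=-z'$. The boundary values give $N=0$, $z=z'=0$ at both ends, and $\zeta(L)-\zeta(0)=\tb_1$. So $z''$ is orthogonal to affine functions, and \eqref{moments} yields
\[
 \int_D\sigma_{11}\,\partial_s\ww_1=\int_0^L\Big(\ld_1\zeta'-\big(\ld_{34}+\tfrac sL\ld_{56}\big)^\perp\cdot z''\Big)\,ds=\ld_1\tb_1.
\]
As the limit point was arbitrary, $\int_D\sigma_{11}\,\partial_s\uu_1^h\to\ld_1\tb_1$.

\step4{Torsion}
Let $\mathcal P$ be the closed affine space of all $p\in L^2(S;\R^2)$ with
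\[
 \int_Sp\cdot\bar x^\perp=\ld_2\qquad\text{and}\qquad\int_Sp\cdot\nabla\psi=0\quad\text{for all }\psi\in H^1(S).
\]
Linear functions $\psi$ show that $\int_Sp=0$ for $p\in\mathcal P$. By \eqref{equil} and \eqref{moments}, the field $\pp$, viewed as a function of $(s,\bar x)$, lies in $L^2(0,L;\mathcal P)$. We claim that for every $p$ in this set
\[
 I^h(p):=\int_Dp(s,\bar x)\cdot\partial_s\uu^h_{23}\ \longrightarrow\ \ld_2(k_L-k_0).
\]
Since $p$ is orthogonal to $\nabla_y\uu_1^h$, we have $I^h(p)=2\int_Dp\cdot(\GG^h_{21},\GG^h_{31})$. Thus $I^h$ is Lipschitz on $L^2(0,L;\mathcal P)$, uniformly in $h$. After reflecting and mollifying in $s$, we may therefore assume that $p\in C^1([0,L];\mathcal P)$.

Put $U^h(s,\bar x):=\uu^h_{23}(s,\bar x+g(s))$, so that $\partial_s\uu^h_{23}=\partial_sU^h-(\nabla_{\bar x}U^h)g'$. Integration by parts in $s$ gives
\[
 I^h(p)=\Big[\int_Sp\cdot U^h\,d\bar x\Big]_{s=0}^{s=L}-\int_O\Big(\partial_sp\cdot U^h+p\cdot(\nabla_{\bar x}U^h)g'\Big).
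\]
By \eqref{bc}, the bracket equals $\ld_2(k_L-k_0)+\mathcal O(h)$. Next, $\|\sym\nabla_{\bar x}U^h\|_{L^2(O)}\le h\|\GG^h\|_{L^2(D)}$. By Korn's inequality on $S$, the field $U^h$ differs by $\mathcal O(h)$ in $L^2(0,L;H^1(S))$ from a field of the form $a(s)+\theta(s)\bar x^\perp$. For such a field the integral over $O$ vanishes, because $\int_Sp=0$ and $\int_Sp\cdot\bar x^\perp=\ld_2$ for every $s$. Hence that integral is $\mathcal O(h)$, and the claim follows.
\end{proof}

\subsection{Homogenization: Proof of Proposition~\ref{P:hom}}

\begin{proof}[Proof of Proposition~\ref{P:hom}]
Write $D_\vare:=O^h_{g_\vare}$ and $D_0:=O^h_{g_0}$. These sets are uniformly bounded, and $|D_\vare\setminus D_0|\to0$ because $g_\vare\to g_0$ uniformly. The boundary datum $\bb^h$ is the same for all of them. Let $\vv^\vare$ be the minimizer on $D_\vare$, and let $\GG^\vare$ be $\sym\nabla\vv^\vare$ extended by zero. Comparison with $\bb^h$ shows that $\GG^\vare$ is bounded in $L^2(\R^3)$. It suffices to prove that every sequence $\vare\to0$ has a subsequence along which the claim holds.

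\step1{Compactness}
For a disc $B\Subset S$ consider the tube $U_B:=\{(s,h(\bar x+g_0(s))):0<s<L,\ \bar x\in B\}$. For small $\vare$ it lies in $D_\vare$, and its end faces lie in those of $D_\vare$. Korn's inequality on the fixed domain $U_B$ thus bounds $\vv^\vare-\bb^h$ in $H^1(U_B)$. Cover $S$ by countably many such discs. Along a subsequence, $\vv^\vare$ converges weakly in $H^1$ and strongly in $L^2$ on each of the tubes to some $\vv\in H^1_{\rm loc}(D_0;\R^3)$. Since $\GG^\vare$ is bounded, $\sym\nabla\vv\in L^2(D_0)$ and
\[
 \GG^\vare\rightharpoonup\sym\nabla\vv\qquad\text{in }L^2(D_0).
\]
By Theorem~\ref{T:korn} we have $\vv\in H^1(D_0;\R^3)$. It is admissible, since it equals $\bb^h$ on the ends of each tube.

\step2{The oscillating stress does no work}
We claim that
\[
 \int_{D_0}\Sb_\vare(x_1)\F:\GG^\vare\,dx\to0\qquad\text{for all }\F\in L^2(D_0;\R^{3\times3}).
\]
By density we may take $\F\in C_c^\infty(D_0;\R^{3\times3})$. Its support is covered by finitely many tubes. The matrix $\Sb_\vare\F$ is symmetric and its first column vanishes. Hence, for small $\vare$, the integral equals
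\[
 \sum_{j=2,3}\int_{D_0}(\Sb_\vare\F)\e_j\cdot\partial_j\vv^\vare\,dx=-\sum_{j=2,3}\int_{D_0}(\Sb_\vare\partial_j\F)\e_j\cdot\vv^\vare\,dx.
\]
This tends to zero, because $\Sb_\vare\overset*\rightharpoonup0$ and $\vv^\vare\to\vv$ in $L^2$ on the support of $\F$.

\step3{Conclusion}
Let $\phi\in\bb^h+C_c^\infty((0,L)\times\R^2;\R^3)$ and put
\[
 \phi^\vare:=\phi+X^\vare(x_1)\nabla\phi,\qquad X^\vare(s):=\int_0^s\chi_\vare-\frac sL\int_0^L\chi_\vare.
\]
Since $X^\vare(0)=X^\vare(L)=0$, the field $\phi^\vare$ is admissible on $D_\vare$. By \eqref{birk} we have $\nabla\phi^\vare=\nabla\phi+(\chi_\vare\nabla\phi)\otimes\e_1+o(1)$, uniformly on bounded sets. Now \eqref{work}, \eqref{EL hom}, the convergence $|D_\vare\setminus D_0|\to0$ and the first two steps give
\begin{equation}\label{limit work}
 h^2L\,E^{\vare,h}=\int_{D_0}\big(\LL^{\hom}\nabla\phi+\Sb_\vare\nabla\phi\big):\GG^\vare\,dx+o(1)\ \longrightarrow\ \int_{D_0}\LL^{\hom}\nabla\phi:\nabla\vv\,dx.
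\end{equation}
The left-hand side does not depend on $\phi$. The fields $\phi$ used here are $H^1$-dense among the admissible fields on the oblique cylinder $D_0$: a function that vanishes on its end faces extends, section by section, to a function in $H^1_0((0,L)\times\R^2)$. Hence the last integral in \eqref{limit work} keeps its value when $\phi$ is replaced by the minimizer for $E^{{\hom},h}$. Since $\vv$ is admissible, \eqref{work} shows that this value is $h^2L\,E^{{\hom},h}$.
\end{proof}

The proof of Theorem~\ref{T:main} is now complete.

\subsection{Quantitative homogenization: Proof of Theorem~\ref{T:rate}}

\begin{proof}[Proof of Theorem~\ref{T:rate}]
Rescaling $(0,L)$ to $(0,1)$ replaces $\vare$ by $\vare/L$ and multiplies the energies by $L^2$. We may thus assume $L=1$ and $\vare\le1$, so that $|\dd|=m$. Constants implicit in $\lesssim$ depend only on $\rho,\beta_1,\beta_2$ and the bound for $|\Phi|$. Put
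\[
 H(s):=\int_0^s\big(\CC_\vare^{-1}-\la\CC^{-1}\ra\big),\qquad Z:=(g_\vare-g_0,\,H),\qquad\delta:=\|Z\|_{L^2(0,1)}+|Z(1)|.
\]

\step1{Deterministic estimates}
In the notation of the proof of Theorem~\ref{T:main},
\[
 \M_\vare-\M_0=\int_0^1\big(\T_\vare\CC_\vare^{-1}\T_\vare^\top-\T_0\CC_\vare^{-1}\T_0^\top\big)\,ds+\int_0^1\T_0H'\T_0^\top\,ds.
\]
Integrating the last term by parts, we get $|\M_\vare-\M_0|\lesssim\delta$. By Proposition~\ref{P:rod}, the corresponding multipliers satisfy $|\ld^\vare-\ld^0|\lesssim m\delta$, and so $|E^{{\rm rod},\vare}-E^0|\lesssim m^2\delta$.

It also follows that $\nn^\vare:=\T_\vare^\top\ld^\vare$ and $\nn^0:=\T_0^\top\ld^0$ satisfy $\|\nn^\vare-\nn^0\|_{L^2}\lesssim m\delta$. By Theorem~\ref{T:main}(b), $\nn^0=\CC^0\xxi_\aff$ is constant. The strain $\xxi^\vare=\CC_\vare^{-1}\nn^\vare$ of the minimizer therefore obeys
\[
 \xxi^\vare-\xxi_\aff=\CC_\vare^{-1}(\nn^\vare-\nn^0)+(H\nn^0)',
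\]
and $Y(s):=\int_0^s(\xxi^\vare-\xxi_\aff)$ satisfies $\|Y\|_{L^2}\lesssim m\delta$. Since
\[
 \ro^\vare-\ro_\aff=Y_{234},\qquad\bar u^\vare-\bar u_\aff=Y_1+\int_0^sY_{34}^\perp\cdot\Phi_\vare,
\]
we obtain $\|(\bar u^\vare,\ro^\vare)-(\bar u_\aff,\ro_\aff)\|_{L^2}\lesssim m\delta$.

If $\CC$ is deterministic, then $H=0$ and $\|\xxi^\vare-\xxi_\aff\|_{L^2}\lesssim m\delta$. The affine configuration has strain $\xxi_\aff$ for every $g$. So \eqref{pyth} with $\xxi=\xxi_\aff$ gives $0\le E^0-E^{{\rm rod},\vare}\lesssim m^2\delta^2$.

All three estimates thus hold with $\mathscr C$ a constant multiple of $\delta/(\Lambda\sqrt\vare)$.

\step2{Exponential moment of $\delta$}
A perturbation of $\omega$ of size $|t|$ on $[a-1,a+1]$ changes $(\Phi_\vare,\CC_\vare^{-1})(s)$ by $\lesssim\Lambda|t|$, and only where $|s/\vare-a|\le2$. It thus changes $Z$ uniformly by $\lesssim\Lambda\vare|t|$, and not at all unless $-2\le a\le\frac1\vare+2$. Hence there is a constant $0<\kappa\lesssim\Lambda\sqrt\vare$ such that
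\[
 \frac1{\rho^2}\int_\R|\partial_aX|^2\,da\le\kappa^2\qquad\text{if $X=\delta$ or $X$ is an entry of some $Z(s)$}.
\]
Since $\la Z(s)\ra=0$, inequality \eqref{SG} gives $\la|Z(s)|^2\ra\lesssim\kappa^2$, and therefore $\la\delta\ra\lesssim\kappa$.

We conclude with the iteration of Aida and Stroock \cite{AS}. As $\delta$ is bounded, $f(\theta):=\la e^{\theta\delta/\kappa}\ra$ is finite and $f(2^{-n})^{2^n}\to e^{\la\delta\ra/\kappa}$. Applying \eqref{SG} to $e^{\theta\delta/(2\kappa)}$ gives $(1-\theta^2/4)f(\theta)\le f(\theta/2)^2$. Iterating from $\theta=1$, we get
\[
 f(1)\le e^{\la\delta\ra/\kappa}\prod_{j\ge0}(1-4^{-j-1})^{-2^j}\lesssim1.
\]
By Jensen's inequality, $\la e^{\delta/(C\kappa)}\ra\le f(1)^{1/C}\le2$ for a sufficiently large $C\lesssim1$.
\end{proof}

\appendix
\section{Appendix: The theorems of Korn and Birkhoff}\label{S:app}

\begin{theorem}[Korn's inequality]\label{T:korn}
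Let $U\subset\R^n$ be a bounded Lipschitz domain, and let $\vv\in H^1_{\rm loc}(U;\R^n)$ satisfy $\sym\nabla\vv\in L^2(U)$. Then $\vv\in H^1(U;\R^n)$ and
\[
 \|\vv-\Pi\vv\|_{H^1(U)}\le C_U\|\sym\nabla\vv\|_{L^2(U)},
\]
where $\Pi$ is the $L^2$-orthogonal projection onto the infinitesimal rigid motions. If $\vv$ vanishes on a non-empty relatively open set $\Gamma\subset\partial U$, then $\|\vv\|_{H^1(U)}\le C_{U,\Gamma}\|\sym\nabla\vv\|_{L^2(U)}$.
\end{theorem}

The standard proof \cite[Chapter~III]{DL} combines \eqref{second} with the lemma of J.-L.~Lions, by which a distribution on $U$ with gradient in $H^{-1}(U)$ lies in $L^2(U)$. For this form of the lemma on Lipschitz domains see \cite{ACM}.

\begin{remark}\label{R:lip}\normalfont
The sets $O_g^h$ are Lipschitz domains. To check this, let $h=1$ and rotate the cross-sectional coordinates so that $S$ is locally $\{x_3<f(x_2)\}$ with $f$ Lipschitz. Near a lateral boundary point, $O^1_g$ is then the Lipschitz subgraph $\{x_3<g_2(x_1)+f(x_2-g_1(x_1))\}$. Near the bottom edge this set is intersected with $\{x_1>0\}$. For small $c>0$ both sets are Lipschitz subgraphs in the direction $(-c,0,1)$, and hence so is their intersection. The top edge is treated in the same way.
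\end{remark}

\begin{theorem}[Birkhoff's ergodic theorem, see {\cite[Section~7.1]{JKO}}]
Let $\tau$ be as in Assumption~\ref{A:model} and let $f$ be a bounded random variable. Then, for $\mathbb P$-a.a.\ $\omega$, the functions $s\mapsto f(\tau_{s/\vare}\omega)$ converge weakly-$*$ in $L^\infty(0,L)$ to $\la f\ra$ as $\vare\to0$.
\end{theorem}

\end{document}
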